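# Polynomial bounds in the generalized Hoffman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koolen, Yang and Yang proved that a graph with smallest eigenvalue at least $-t-1$ has a line-graph-like structure under either of two local conditions. Their conditions involve constants $K(t)$ and $\kappa(t)$ that come from Ramsey's theorem. We prove that $K(t)=O(t^5)$ and $\kappa(t)=O(t^4)$, in the optimal eigenvalue range, and that $K(t)=\Omega(t^4)$. We also show that the constant in the Kim–Koolen–Yang structure theorem for graphs with smallest eigenvalue at least $-\lambda$ is $\Theta(\lambda^5)$. The main tool is that average degree $d\ge C\lambda^4$ forces an almost complete subgraph on $\Omega(d/\lambda)$ vertices. Both of these orders are best possible.

## 1. Introduction

Graphs are finite and simple. We write $A$ for the adjacency matrix of $G$, $\lambda_{\min}(G)$ for its smallest eigenvalue, $d(x)$ for the degree of $x$, and $\bar d(G_x)$ for the average degree of the graph induced on the neighbours of $x$. A vertex is not counted as its own non-neighbour. A *$p$-plex* is a vertex set in which every vertex has at most $p-1$ non-neighbours. The largest order of a $p$-plex containing $x$ is denoted by $\omega_p(x)$.

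A *Hoffman graph* with slim graph $G$ amounts to a family of nonempty subsets of $V(G)$, its fat vertices. Its *special matrix* is $A-NN^T$, where $N$ is the vertex–set incidence matrix. It is *$t$-fat* if each vertex lies in at least $t$ of the sets. The finite family $\mathfrak G(t)$ and the $\mathfrak G(t)$-line Hoffman graphs are as defined in [9]; their slim graphs have smallest eigenvalue at least $-t-1$. We use the following criterion.

**Criterion** ([9, Section 3.1 and Theorem 3.7]). *A $t$-fat Hoffman graph is a $\mathfrak G(t)$-line Hoffman graph if every principal submatrix of order at most $3$ of its special matrix has smallest eigenvalue greater than $-t-\sqrt2$.*

### Previous results

Generalizing Hoffman [5], Koolen, Yang and Yang proved the following.

**Theorem** ([9, Theorems 5.2 and 5.3]). *For $t\ge2$ there are integers $K(t)$ and $\kappa(t)$ with the following property. Let $s\in\{t-1,t\}$ and $\lambda_{\min}(G)\ge -t-1$. Suppose that either*

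- *$d(x)\ge s\,\omega_{t^2+1}(x)+K(t)$ for all $x$, or*
- *$d(x)>\kappa(t)$ and $d(x)\ge s\,\bar d(G_x)+\kappa(t)$ for all $x$.*

*If $s=t-1$, then $G$ is the slim graph of a $t$-fat $\mathfrak G(t)$-line Hoffman graph. If $s=t$, then $G$ is the intersection graph of a linear $(t+1)$-uniform hypergraph.*

From now on $K(t)$ and $\kappa(t)$ denote the least such constants. The bounds in [9] are Ramsey numbers, at least exponential in $t^2$. Koolen, Ge, Lv and Yang [8] obtained a reasonable bound for $t=2$, $s=1$, assuming in addition that nonadjacent vertices have boundedly many common neighbours. In that setting they also allow $\lambda_{\min}\ge-2-\sqrt2+\varepsilon$. The underlying structure theorem of Kim, Koolen and Yang [7] likewise relies on Ramsey's theorem.

Polynomial bounds are known for related questions. Let $G$ have $n$ vertices, average degree $d$, and $\lambda_{\min}(G)\ge-\lambda$.

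- Jin, Milojević, Tomon and Zhang [6] find a clique of order $d^{1-4\gamma}$ if $\lambda\le d^\gamma$, where $\gamma<1/10$ is fixed and $d$ is large.
- Yip [12] improved their estimates. In particular, if $n\ge C_\varepsilon\lambda^4$, then $G$ is within $\varepsilon n^2$ edits of a disjoint union of cliques. This is sharp for graphs of constant density, but the neighbourhoods we must treat can have density about $1/\lambda$.
- For Chowla's cosine problem, which concerns circulant graphs, Shankar [11] has announced the exponent $1/4$.

### New results

For real $\lambda\ge2$ put $p=p(\lambda)=\lceil(\lambda-1)^2\rceil+1$. Then $p+1\le\lambda^2$ and $p(t+1)=t^2+1$.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $s\ge1$ be an integer, $0<\varepsilon\le1$, and $s+1\le\lambda\le s+1+\sqrt2-\varepsilon$. Suppose that $\lambda_{\min}(G)\ge-\lambda$ and that each vertex $x$ satisfies at least one of*

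- **(P)** $\ d(x)\ge C\lambda^5/\varepsilon$ *and* $d(x)\ge s\,\omega_p(x)+C\lambda^4/\varepsilon$;
- **(D)** $\ d(x)\ge s\,\bar d(G_x)+C\lambda^4/\varepsilon$.

*Then:*

*(a) $G$ is the slim graph of an $(s+1)$-fat $\mathfrak G(s+1)$-line Hoffman graph.*

*(b) If $\lambda\le s+2-\varepsilon$, then $G$ is the intersection graph of a linear $(s+1)$-uniform hypergraph.*

Take $\lambda=t+1$ and $\varepsilon=\sqrt2-1$. Together with an example in Section 6, this gives, for large $t$,
$$t^4/5\le K(t)=O(t^5),\qquad \kappa(t)=O(t^4).$$
These bounds are the main new content of Theorem 1. The eigenvalue ranges, which are suggested by the Criterion, are optimal.

Theorem 1 follows from a structure theorem that needs no degree assumption.

**Theorem 2.** *There is an absolute constant $C_0$ with the following property. Let $\lambda\ge2$, $L\ge C_0\lambda^4$ and $\lambda_{\min}(G)\ge-\lambda$. Then there is a family $\mathcal Q$ of vertex sets, with incidence matrix $N$ and with $\nu(x)$ members containing $x$, such that:*

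*(i) Every member is a $p$-plex of order at least $L$, and distinct members share fewer than $\lambda$ vertices.*

*(ii) For every $z\in\mathbb R^{V(G)}$,*
$$z^T(A+\lambda I-NN^T)z\ge-\frac{160\lambda^4}{L}\|z\|_1^2 .$$
*In particular, $\nu(x)\le\lambda+\frac12$.*

*(iii) For every $x$, at most $C_0(\lambda+1-\nu(x))L$ neighbours of $x$ lie in no member containing $x$.*

For an integer $\lambda\ge2$, let $d_\lambda$ be the least constant in the structure theorem of [7]. That is, every graph with $\lambda_{\min}\ge-\lambda$ and minimum degree at least $d_\lambda$ has a family of $p$-plexes such that:

- two of them share at most $\lambda-1$ vertices;
- each vertex lies in at least one and at most $\lambda$ of them;
- the edges lying in none of them form a graph of maximum degree less than $d_\lambda$.

Theorem 2 and an example in Section 6 give
$$d_\lambda=\Theta(\lambda^5).$$

The following result replaces Ramsey's theorem in the proof.

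**Theorem 3.** *For every $\gamma>0$ there are $C_\gamma,c_\gamma>0$ with the following property. Let $\lambda\ge2$, and let $G$ have $n$ vertices, average degree $d\ge C_\gamma\lambda^4$ and $\lambda_{\min}(G)\ge-\lambda$. Then some set $S$ with $|S|\ge d/(10\lambda)$ spans at least $(1-\gamma)|S|^2/2$ edges. If also $n\le12\lambda d$, one can take $|S|\ge c_\gamma d$.*

Section 7 gives an application of Theorem 3 to MaxCut. We do not determine the exact orders of $K(t)$ and $\kappa(t)$, and we do not optimize absolute constants.

## 2. Notation

Throughout, $\lambda\ge2$ and $\lambda_{\min}(G)\ge-\lambda$. By interlacing, this passes to induced subgraphs. The matrix $M=A+\lambda I$ is the Gram matrix of vectors $v_x$, $x\in V(G)$. For a nonempty set $X$ spanning $e(X)$ edges, put $\bar v_X=|X|^{-1}\sum_{x\in X}v_x$. Then
$$|\bar v_X|^2=\frac{2e(X)+\lambda|X|}{|X|^2}\le1+\frac{\lambda-1}{|X|}.\tag{1}$$

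The Gram matrix of the tensors $v_x^{\otimes k}$ is the entrywise power
$$M^{\circ k}=M+(\lambda^k-\lambda)I.$$
By the Schur product theorem, $0\preceq F\preceq M$ implies $F^{\circ k}\preceq M^{\circ k}$. The use of entrywise powers in this subject follows [6, 10]. For matrices and tensors, $\|\cdot\|$ is the Euclidean (Frobenius) norm.

## 3. Almost complete subgraphs

Let $y_1,\dots,y_n$ be orthonormal eigenvectors of $M$, with eigenvalues $\theta_a\ge0$. Choose coordinates so that $v_x(a)=\sqrt{\theta_a}\,y_a(x)$. The eigenvalue of $M^{\circ2}$ on $y_a$ is $\sigma_a=\theta_a+\lambda^2-\lambda>0$. Define the symmetric tensors
$$\psi=\sum_xv_x^{\otimes3},\qquad\Psi=\sum_xv_x^{\otimes4}.$$
Then $\|\psi\|^2=nd+n\lambda^3$ and $\|\Psi\|^2=nd+n\lambda^4$.

Expanding and using $M^{\circ2}y_i=\sigma_iy_i$ gives, for $z\in\mathbb R^n$,
$$\sum_{a,b}\Big(\sum_i\psi_{abi}z_i\Big)^2=\sum_i\theta_i\sigma_iz_i^2\le\sum_i\sigma_i^2z_i^2,\tag{2}$$
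and also
$$\sum_{c,e}\Psi_{abce}\psi_{cei}=\sigma_i\psi_{abi}.\tag{3}$$

### 3.1. A spectral inequality

The first lemma shows that, when $d$ is much larger than $\lambda^4$, the tensor $\psi$ is concentrated on triples of nearly equal eigenvalues.

**Lemma 4.** *Let $r_{ai}=\sigma_a^2/\sigma_i^2$ and $g(r)=\dfrac{(r-1)^2}{(2r+1)(r+2)}$. Then*
$$\sum_{a,b,i}g(r_{ai})\,\psi_{abi}^2\le n(\lambda^4-\lambda^3).$$

*Proof.* Put $\xi_{abi}=3\psi_{abi}/(1+2r_{ai})$ and $\Sigma=\sum\xi_{abi}\psi_{abi}$. Define
$$X_{abce}=\sum_i\frac{\xi_{abi}\psi_{cei}}{\sigma_i},\qquad Y_{ibcj}=\sum_a\frac{\xi_{abi}\psi_{caj}}{\sigma_i}.$$
By (2), $\|X\|^2\le\sum\xi_{abi}^2$ and $\|Y\|^2\le\sum r_{ai}\xi_{abi}^2$. Moreover,
$$\sum X_{abce}X_{ebca}=\sum\frac{\xi_{abi}\psi_{cei}\,\xi_{ebj}\psi_{caj}}{\sigma_i\sigma_j}=\sum Y_{ibcj}Y_{jbci}\le\|Y\|^2.$$

Let $\bar X$ be the average of $X$ over the six permutations of its first, third and fourth indices. This averaging is an orthogonal projection, and $X$ is symmetric in its last two indices. Hence
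$$\|\bar X\|^2=\langle X,\bar X\rangle=\tfrac13\|X\|^2+\tfrac23\sum X_{abce}X_{ebca}\le\sum\frac{1+2r_{ai}}3\,\xi_{abi}^2=\Sigma.$$
By (3) and the symmetry of $\Psi$,
$$\Sigma=\langle X,\Psi\rangle=\langle\bar X,\Psi\rangle\le\sqrt\Sigma\,\|\Psi\|.$$
So $\Sigma\le\|\Psi\|^2$.

Finally, $\psi$ is symmetric, $r_{ia}=1/r_{ai}$, and
$$\frac12\Big(\frac3{1+2r}+\frac3{1+2/r}\Big)=1+g(r).$$
Thus $\Sigma=\|\psi\|^2+\sum g(r_{ai})\psi_{abi}^2$, and the lemma follows. ∎

For the rest of this section, $\delta>0$ is smaller than a suitable absolute constant and
$$d\ge\delta^{-5}\lambda^4.$$
All implied constants are absolute.

### 3.2. Spectral windows

For $\alpha\in[0,1)$, partition the indices into the nonempty *windows*
$$\{a:e^{\delta(k+\alpha)}\le\sigma_a<e^{\delta(k+1+\alpha)}\},\qquad k\in\mathbb Z.$$
For a window $\Lambda$, put $\theta_\Lambda=\min_{a\in\Lambda}\theta_a$.

**Lemma 5.** *For some $\alpha$ there is a collection $\mathcal W$ of windows with $\sum_{\Lambda\in\mathcal W}\theta_\Lambda^2|\Lambda|\ge nd/4$, such that every $\Lambda\in\mathcal W$ satisfies*
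$$\theta_\Lambda\ge\frac d{8\lambda},\qquad\lambda^3\le\delta\theta_\Lambda,\qquad\sigma_a\le(1+3\delta)\theta_\Lambda\quad(a\in\Lambda),\tag{4}$$
$$\sum_{a,b,c\in\Lambda}\psi_{abc}^2\ge(1-40\delta)\,\theta_\Lambda^2|\Lambda|.\tag{5}$$

*Proof.* Choose $\alpha$ uniformly at random. If $|\log(\sigma_a/\sigma_c)|\le\delta^2$, then $a$ and $c$ fall in different windows with probability at most $\delta$. Otherwise $g(r_{ac})\ge\delta^4/3$, because $1/g(r)=2+9r/(r-1)^2$.

By Lemma 4 and symmetry, the expected sum of $\psi_{abc}^2$ over triples not contained in one window is therefore at most
$$2\big(\delta\|\psi\|^2+3\delta^{-4}n\lambda^4\big)\le10\delta nd.$$
Fix $\alpha$ for which this sum is at most $10\delta nd$.

Give each window the weight
$$W_\Lambda=\sum_{c\in\Lambda}\sum_{a,b}\psi_{abc}^2=\sum_{c\in\Lambda}\theta_c\sigma_c.$$
The total weight is at least $nd$. We discard two kinds of windows.

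- Those with $\sum_{a,b,c\in\Lambda}\psi_{abc}^2<(1-40\delta)W_\Lambda$. By the choice of $\alpha$, they have total weight at most $nd/4$.
- Those with $\theta_\Lambda<d/(8\lambda)$. Their indices satisfy $\sigma_c\le e^\delta(\theta_\Lambda+\lambda^2)\le d/(4\lambda)$. Since $\sum_c\theta_c=n\lambda$, they also have total weight at most $nd/4$.

The remaining windows have total weight at least $nd/2$. Each satisfies $\lambda^3\le8\delta^5\theta_\Lambda$, and hence (4). Consequently $\theta_\Lambda^2|\Lambda|\le W_\Lambda\le2\theta_\Lambda^2|\Lambda|$, which gives the other assertions. ∎

### 3.3. From a window to vertex sets

A symmetric 3-tensor whose slices commute is orthogonally decomposable; see [1]. The next proof uses an approximate, dimension-free form of this idea.

**Lemma 6.** *Let $\Lambda\in\mathcal W$, $\theta=\theta_\Lambda$ and $f=|\Lambda|$. There are at least $f/12$ vertex sets $S$, any two sharing at most $4\lambda$ vertices, such that*
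$$|S|=(1+O(\delta^{1/4}))\theta,\qquad 2e(S)\ge(1-O(\delta^{1/4}))|S|^2.$$

*Proof.* **Step 1: normalization.** Put $w_x=(\sqrt\theta\,y_a(x))_{a\in\Lambda}\in\mathbb R^f$. Then $\sum_xw_xw_x^T=\theta I$, and the Gram matrix $F$ of the $w_x$ satisfies $F\preceq M$. Define
$$\tau=\theta^{-1}\sum_xw_x^{\otimes3},\qquad\rho=\theta^{-1}\sum_xw_x^{\otimes4},\qquad\beta=1+4\delta.$$
By (4) and (5), $\|\tau\|^2\ge(1-O(\delta))f$.

For $u\in\mathbb R^f$, let $h_u(x)=\langle u,w_x\rangle$. The vector $h_u$ lies in the span of the $y_a$ with $a\in\Lambda$, and $|h_u|^2=\theta|u|^2$. So for $k=2,3$, (4) gives
$$\Big\|\theta^{-1}\sum_xh_u(x)w_x^{\otimes k}\Big\|^2=\theta^{-2}h_u^TF^{\circ k}h_u\le\theta^{-2}h_u^TM^{\circ k}h_u\le\beta|u|^2.\tag{6}$$
In particular,
$$\|\rho\|^2\le\beta f,\qquad\tau(u,u,u)\le\sqrt\beta\,|u|^3,\qquad\rho(u,u,u,u)\le\beta|u|^4.\tag{7}$$

Let $T_i=(\tau_{ijk})_{j,k}$ be the slices of $\tau$, and put $B=\sum_iT_i^2$. By symmetry, $B_{jk}=\langle T_j,T_k\rangle$. Thus (6) with $k=2$ gives
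$$0\preceq B\preceq\beta I,\qquad\operatorname{tr}B=\|\tau\|^2\ge(1-O(\delta))f.\tag{8}$$

**Step 2: the slices almost commute.** Let
$$E_{ijkl}=\sum_a\tau_{ija}\tau_{kla}=(T_iT_k)_{jl}.$$
Then $\|E\|^2=\operatorname{tr}B^2\le\beta^2f$ and $\langle E,\rho\rangle=\theta^{-1}\sum_x|\tau(w_x,w_x,\cdot)|^2$. Since $\sum_x|w_x|^2=\theta f$, Cauchy–Schwarz gives
$$\|\tau\|^2=\theta^{-1}\sum_x\tau(w_x,w_x,w_x)\le\sqrt{f\,\langle E,\rho\rangle}.$$
So $\langle E,\rho\rangle\ge(1-O(\delta))f$, and hence $\|E-\rho\|^2=O(\delta f)$. As $\rho$ is symmetric,
$$\sum_{i,k}\|T_iT_k-T_kT_i\|^2\le4\|E-\rho\|^2=O(\delta f).\tag{9}$$

Put $P_{ijk}=T_iT_jT_k$. By (8), every matrix $Z$ satisfies
$$\sum_k\|ZT_k\|^2\le\beta\|Z\|^2,\qquad\sum_k\|T_kZ\|^2\le\beta\|Z\|^2.$$
Apply this and (9) to the three transpositions $ijk\to jik\to jki\to kji$. We obtain
$$\sum_{i,j,k}\|P_{ijk}-P_{kji}\|^2=O(\delta f).$$

Write $B=\beta I-B'$, where $B'\succeq0$ and $\operatorname{tr}B'=O(\delta f)$. Since $\operatorname{tr}(B'T_jB'T_j)\ge0$,
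$$\sum_{i,j,k}\|P_{ijk}\|^2=\sum_j\operatorname{tr}(BT_jBT_j)\ge\beta^2\operatorname{tr}B-2\beta\operatorname{tr}(B'B)\ge(1-O(\delta))f.$$
The last two estimates yield
$$\Xi:=\sum_{i,j,k}\operatorname{tr}(T_iT_jT_kT_iT_jT_k)=\sum_{i,j,k}\langle P_{ijk},P_{kji}\rangle\ge(1-O(\delta))f.\tag{10}$$

**Step 3: three moment estimates.** For each ordered pair of vertices, put $u_{xy}=\tau(w_x,w_y,\cdot)\in\mathbb R^f$. From $\sum_xw_xw_x^T=\theta I$ we get
$$\sum_{x,y}u_{xy}u_{xy}^T=\theta^2B.\tag{11}$$

From $\sum_xw_x^{\otimes3}=\theta\tau$ we get
$$\sum_{x,y}\tau(u_{xy},u_{xy},u_{xy})=\theta^2\,\Xi.\tag{12}$$
Indeed, the left side is $\theta^2$ times the sum, over all $3\times3$ arrays of indices, of the product of the entries of $\tau$ indexed by the three rows and the three columns. The expansion
$$\Xi=\sum\tau_{iab}\tau_{jbc}\tau_{kcl}\tau_{ile}\tau_{jem}\tau_{kma}$$
is the same sum, with rows $(b,i,a)$, $(c,l,k)$, $(j,e,m)$.

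Finally, let $U=\sum_aT_a\otimes T_a$. Since $\pm2T_a\otimes T_a\preceq T_a^2\otimes I+I\otimes T_a^2$, the operator norm of $U$ is at most $\beta$. Also $|u_{xy}|^2=\langle w_x^{\otimes2},Uw_y^{\otimes2}\rangle$. Therefore
$$\sum_{x,y}|u_{xy}|^4=\theta^2\langle\rho,(U\otimes U)\rho\rangle\le\beta^3\theta^2f.\tag{13}$$

**Step 4: rounding.** Define
$$\Phi(u)=|u|^2-2\tau(u,u,u)+\beta|u|^4.$$
By (7),
$$\Phi(u)\ge|u|^2\big(1-\sqrt\beta\,|u|\big)^2,\qquad\Phi(u)\ge\theta^{-1}\sum_zh_u(z)^2(h_u(z)-1)^2.\tag{14}$$
By (8) and (10)–(13), $\sum_{x,y}\Phi(u_{xy})\le C'\delta\theta^2f$ for an absolute constant $C'>0$. Also $\sum_{x,y}|u_{xy}|^2\ge\frac34\theta^2f$.

Call $u\ne0$ *good* if $\Phi(u)\le4C'\delta|u|^2$. Since $\Phi\ge0$, the two preceding estimates give
$$\sum_{x,y:\ u_{xy}\text{ good}}|u_{xy}|^2\ge\tfrac12\theta^2f.\tag{15}$$

For good $u$, let $S_u=\{z:|h_u(z)-1|\le\delta^{1/4}\}$. By (14),
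$$|u|=1+O(\sqrt\delta),\qquad\sum_{z\notin S_u}h_u(z)^2=O(\sqrt\delta\,\theta).$$
As $|h_u|^2=\theta|u|^2$, it follows that $|S_u|=(1+O(\delta^{1/4}))\theta$. Since $F\preceq M$,
$$2e(S_u)+\lambda|S_u|\ge\Big|\sum_{z\in S_u}w_z\Big|^2\ge|u|^{-2}\Big(\sum_{z\in S_u}h_u(z)\Big)^2\ge(1-O(\delta^{1/4}))|S_u|^2.$$
By (4), $\lambda=O(\delta|S_u|)$. So $S_u$ has the required number of edges.

**Step 5: counting the sets.** Among the good $u_{xy}$, choose a maximal family $u_1,\dots,u_m$ with pairwise inner products at most $1/2$. Every good $u=u_{xy}$ has $\langle u,u_i\rangle>1/2$ for some $i$, so $|u|^2\le5\sum_i\langle u,u_i\rangle^2$. By (11) and (15),
$$\tfrac12\theta^2f\le5\theta^2\sum_iu_i^TBu_i\le6m\theta^2.$$
Thus $m\ge f/12$.

Let $Z=S_{u_i}\cap S_{u_j}$ with $i\ne j$. For small $\delta$ we have $|u_i+u_j|^2\le3.1$, and
$$3.9|Z|^2\le\Big\langle u_i+u_j,\sum_{z\in Z}w_z\Big\rangle^2\le3.1\,|Z|(|Z|+\lambda).$$
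Hence $|Z|\le4\lambda$. ∎

### 3.4. Proof of Theorem 3

Take $\delta$ small in terms of $\gamma$, and put $C_\gamma=\delta^{-5}$. Lemma 6, applied to any window in $\mathcal W$, gives the first assertion, because $0.8\,\theta_\Lambda\ge d/(10\lambda)$.

Now assume $n\le12\lambda d$. Let $\Lambda\in\mathcal W$ and $\theta=\theta_\Lambda$. Then
$$\theta^2\ge\frac{d^2}{64\lambda^2}>48\lambda n.$$
The sets of Lemma 6 have order at least $\theta/2$, so $\theta\le2n$. Put $k=\lceil4n/\theta\rceil\le6n/\theta$. The union of $k$ of these sets would have order at least
$$k(\theta/2-2\lambda k)>k\theta/4\ge n,$$
which is impossible. Hence $|\Lambda|/12<k$, so $\theta_\Lambda|\Lambda|\le72n$.

Lemma 5 now gives $d\le288\sum_{\Lambda\in\mathcal W}\theta_\Lambda$. By (4), the numbers $\theta_\Lambda$ are within a factor $2$ of distinct terms of a geometric progression with ratio $e^\delta$. Therefore $\max_\Lambda\theta_\Lambda=\Omega(\delta d)$. Apply Lemma 6 to a window attaining this maximum. ∎

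## 4. The structure theorem

**Lemma 7.** *Let $R$ be a nonempty set in which every vertex has at most $|R|/(16\lambda)$ non-neighbours. Then each vertex of $R$ has at most $16\lambda^2$ non-neighbours in $R$. Each vertex outside $R$ has at most $16\lambda^2$ neighbours or at most $16\lambda^2$ non-neighbours in $R$.*

*Proof.* For $z\in R$ we have $\langle v_z,\bar v_R\rangle\ge1-1/(16\lambda)$. So by (1), every nonempty $Z\subseteq R$ satisfies
$$|\bar v_Z-\bar v_R|^2\le\frac{2\lambda}{|Z|}+\frac1{8\lambda}.$$
If $x\in R$, let $Z$ be its set of non-neighbours in $R$. If $x\notin R$, let $Z$ be the smaller of its sets of neighbours and non-neighbours in $R$. If $Z\ne\emptyset$, then $|\langle v_x,\bar v_Z-\bar v_R\rangle|\ge1/2$. Cauchy–Schwarz gives $\frac14\le2\lambda^2/|Z|+\frac18$, that is, $|Z|\le16\lambda^2$. ∎

The next lemma uses an entrywise cube, following the idea of [10] and [6].

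**Lemma 8.** *If $|S|\ge256\lambda^4$ and $2e(S)\ge0.99|S|^2$, then $S$ contains a set $R$ with $|R|\ge|S|/4$ in which every vertex has at most $16\lambda^2$ non-neighbours.*

*Proof.* Delete the vertices with more than $|S|/50$ non-neighbours in $S$. This leaves a set $T$ of order $m\ge|S|/2$. Let $x\in T$ have $\pi_xm$ non-neighbours in $T$, so that $\pi_x\le1/25$. Let $\pi$ be the average of the $\pi_x$. For $x,y\in T$,
$$P_{xy}:=\langle v_x-\bar v_T,v_y-\bar v_T\rangle=M_{xy}-1+\pi_x+\pi_y-\pi-\frac{\lambda-1}m.$$
Thus $P_{xx}\le\lambda$. For distinct nonadjacent $x,y$ we have $P_{xy}^3\le-(23/25)^3\le-3/4$. For adjacent $x,y$ we have $P_{xy}^3\le(\pi_x+\pi_y)^3\le(\pi_x+\pi_y)/8$. Therefore
$$0\le\Big\|\sum_{x\in T}(v_x-\bar v_T)^{\otimes3}\Big\|^2=\sum_{x,y\in T}P_{xy}^3\le m\lambda^3-\tfrac34\pi m^2+\tfrac14\pi m^2.$$
So $\pi m\le2\lambda^3$.

Now delete the vertices with more than $4\lambda^3$ non-neighbours in $T$. The remaining set $R$ has $|R|\ge|S|/4\ge64\lambda^4$, and Lemma 7 applies to it. ∎

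### Proof of Theorem 2

Let $C_0$ be large, and put $\eta=16\lambda^2/L\le16/(C_0\lambda^2)$.

A *core* is a set $R$ of at least $L$ vertices in which every vertex has at most $16\lambda^2$ non-neighbours. Let $Q(R)\supseteq R$ be the set of all vertices with at most $16\lambda^2$ non-neighbours in $R$. This is a variant of the quasi-cliques of [7].

Let $\mathcal Q$ be the family of distinct sets $Q(R)$. For each $Q\in\mathcal Q$, choose a core $R$ with $Q=Q(R)$ and put $e_Q=\bar v_R$. By Lemma 7,
$$|\langle v_x,e_Q\rangle-N_{xQ}|\le\eta\quad\text{for all }x.\tag{16}$$
Averaging over the core gives $\big||e_Q|^2-1\big|\le\eta$.

**Intersections.** Let $Q\ne Q'$. Applying (16) to a vertex that lies in exactly one of them gives
$$|e_Q-e_{Q'}|^2\ge\frac{(1-2\eta)^2}{\lambda}\ge\frac1{2\lambda}.$$
Suppose $Z=Q\cap Q'$ is nonempty. By (1) and (16), $|\bar v_Z-e_Q|^2\le\lambda/|Z|+3\eta$, and likewise for $Q'$. Hence $1/(2\lambda)\le4\lambda/|Z|+12\eta$, so $|Z|\le16\lambda^2$. Whether or not $Z$ is empty, averaging (16) over the core of $Q'$ now gives
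$$0\le\langle e_Q,e_{Q'}\rangle\le2\eta.\tag{17}$$

If $Z$ contained a set $Z'$ of order $k=\lceil\lambda\rceil$, then (1), (16) and (17) would give
$$0\le|\bar v_{Z'}-e_Q-e_{Q'}|^2\le(2-1/k)+(2+6\eta)-4(1-\eta)=10\eta-1/k<0.$$
So $|Q\cap Q'|<\lambda$.

**Members are $p$-plexes.** Suppose $y\in Q$ has a set $Y\subseteq Q$ of $p$ non-neighbours. Let $X$ be the set of common neighbours of $Y\cup\{y\}$ in the core of $Q$. Then
$$|X|\ge L-(p+1)(16\lambda^2+1)\ge L/2.$$
With $\zeta=2\lambda/L$, (1) gives
$$|v_y-\bar v_X|^2\le\lambda-1+\zeta,\qquad|\bar v_Y-\bar v_X|^2\le\frac{\lambda-1}p+\zeta,$$
$$\langle v_y-\bar v_X,\bar v_Y-\bar v_X\rangle\le-(1-\zeta).$$
By Cauchy–Schwarz, $1-(\lambda-1)^2/p\le2\lambda\zeta$. The left side is at least $1/p\ge\lambda^{-2}$. So $L\le4\lambda^4$, a contradiction. This proves (i).

**Proof of (ii).** Pair $v_x$ with $\sum_{Q\ni x}e_Q$. By (16), (17) and Cauchy–Schwarz,
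$$\nu(x)^2(1-\eta)^2\le\lambda\big(\nu(x)+2\eta\,\nu(x)^2\big).$$
Hence $\nu(x)\le2\lambda$.

Given $z$, put $a=N^Tz$. Then $\|a\|_1\le2\lambda\|z\|_1$. Using (16) and (17) again,
$$\begin{aligned}\Big|\sum_xz_xv_x-\sum_Qa_Qe_Q\Big|^2&\le z^TMz-|a|^2+2\eta\|z\|_1\|a\|_1+2\eta\|a\|_1^2\\&\le z^T(M-NN^T)z+10\lambda^2\eta\,\|z\|_1^2.\end{aligned}\tag{18}$$
This proves the inequality in (ii). Taking a coordinate vector for $z$ gives $\nu(x)\le\lambda+\frac12$.

**Proof of (iii).** Fix $x$, and put $j=\lambda+1-\nu(x)\in[\frac12,\frac32\lambda]$. By (18), the vector $r=v_x-\sum_{Q\ni x}e_Q$ satisfies $|r|^2\le j$.

Let $U$ be the set of neighbours of $x$ that lie in no member containing $x$. Suppose that $n=|U|>C_0jL$, and let $d$ be the average degree of $G[U]$. By (16), every $y\in U$ has $\langle r,v_y\rangle\ge1-2\lambda\eta\ge\frac12$. Therefore
$$\tfrac14\le j\,|\bar v_U|^2=\frac{j(d+\lambda)}n.$$
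It follows that $d\ge n/(8j)>C_0L/8$ and $n\le12\lambda d$.

Apply the second assertion of Theorem 3 to $G[U]$, with $\gamma=1/100$. For large $C_0$ it gives a set $S\subseteq U$ with $|S|\ge4L$ and $2e(S)\ge0.99|S|^2$. By Lemma 8, $U$ contains a core $R$. Since $x$ is adjacent to all of $R$, the member $Q(R)$ contains both $x$ and $R$. This contradicts the definition of $U$. ∎

## 5. Proof of Theorem 1

Apply Theorem 2 with $L=\max(C_0,1000)\,\lambda^4/\varepsilon$. Put $D=C_0L$, and choose $C$ so that $C\lambda^4/\varepsilon=17D$.

**Every vertex lies in at least $s+1$ members.** Suppose that $\nu=\nu(x)\le s$, and write $d=d(x)$. Let $u$ be the number of neighbours of $x$ in no member containing $x$. Since $\lambda<s+3$, Theorem 2(iii) gives
$$u\le(s+4-\nu)D.$$

First,
$$d\le\nu\,\omega_p(x)+u\le s\max\{\omega_p(x),D\}+4D.$$
So either $d\le s\,\omega_p(x)+4D$ or $d\le(s+4)D\le3\lambda D$. In both cases (P) fails.

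To show that (D) fails, we may assume $d>0$. There are two cases.

*Case 1: $d\le(2s+8)D$.* Then $d\le5\lambda D$. Pairing $v_x$ with the centroid of its neighbours gives $1\le\lambda(\bar d(G_x)+\lambda)/d$. Hence
$$d-s\,\bar d(G_x)\le\frac{\lambda-s}\lambda\,d+s\lambda\le16D.$$

*Case 2: $d>(2s+8)D$.* Then $\nu\ge1$. Split the $d-u$ covered neighbours into $\nu$ disjoint, possibly empty, $p$-plexes of orders $a_1,\dots,a_\nu$. Then
$$d\cdot\bar d(G_x)\ge\sum_ia_i(a_i-p)\ge\frac{(d-u)^2}\nu-pd.$$
So $\bar d(G_x)\ge(d-2u)/\nu-p$. Since $d-8D>2sD$,
$$d-2u\ge d-8D-2(s-\nu)D\ge\frac\nu s(d-8D).$$
Thus $d-s\,\bar d(G_x)\le8D+sp\le9D$.

So (D) fails as well, contrary to the hypothesis. The Hoffman graph defined by $\mathcal Q$ is therefore $(s+1)$-fat.

**Conclusion.** If $z$ has at most three nonzero entries, then $\|z\|_1^2\le3|z|^2$. By Theorem 2(ii), every principal submatrix of $A-NN^T$ of order at most $3$ has smallest eigenvalue at least $-\lambda-\varepsilon/2$. This exceeds $-s-1-\sqrt2$, so the Criterion gives (a).

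In (b), these eigenvalues exceed $-s-2$. The submatrices of order $1$ force $\nu(x)=s+1$ for all $x$. Those of order $2$ then force every off-diagonal entry of the integer matrix $A-NN^T$ to vanish. So two distinct vertices lie in exactly one common member if they are adjacent, and in none otherwise. The sets $\{Q\in\mathcal Q:x\in Q\}$ form a linear $(s+1)$-uniform hypergraph with intersection graph $G$. ∎

## 6. Lower bounds

### 6.1. The eigenvalue ranges

Consider the Cartesian products $H(s+1,q)\,\square\,K_2$ and $H(s+1,q)\,\square\,K_{1,2}$, where $H(s+1,q)$ is the Hamming graph. For $s=1$ the second appears in [8]. In both graphs,
$$\min_x\big(d(x)-s\,\bar d(G_x)\big)\to\infty\quad\text{as }q\to\infty.$$
Their smallest eigenvalues are $-s-2$ and $-s-1-\sqrt2$. Conclusion (b) implies $\lambda_{\min}\ge-s-1$, and conclusion (a) implies $\lambda_{\min}\ge-s-2$. So neither range in Theorem 1 extends to its endpoint.

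### 6.2. The bound $d_\lambda=\Omega(\lambda^5)$

Let $q$ be a prime power. The affine elliptic polar graph $VO_4^-(q)$ has $q^4$ vertices and valency $k=(q^2+1)(q-1)$. Its other eigenvalues are $q-1$ and $-(q^2-q+1)$; see [2]. Its complement $\Gamma_q$ has valency $k'=q^4-q^3+q^2-q$ and smallest eigenvalue $-q$.

Let $P$ be a $p$-plex of $\Gamma_q$. Evaluating the adjacency form of $VO_4^-(q)$ on the indicator vector of $P$ gives
$$(p-1)|P|\ge k|P|^2/q^4-q^2|P|.$$
Hence $|P|\le2q(p+q^2)$.

Let $G_q$ consist of $q-1$ disjoint copies of $\Gamma_q$ and a vertex $x$ joined to all their vertices. The partition into $x$ and the rest is equitable, and $q(k'+q)\ge(q-1)q^4$. So $\lambda_{\min}(G_q)\ge-q$. A $p$-plex that meets two copies has at most $2p+1$ vertices. Therefore
$$d(x)=(q-1)q^4,\qquad\omega_p(x)\le2q(p+q^2)+1.$$

Given an integer $\lambda\ge3$, choose a power of two $q$ with $\lambda/2\le q\le\lambda-1$. The graph $G_q\,\square\,K_m$ has $\lambda_{\min}\ge-\lambda$, and its minimum degree grows with $m$. Any $\lambda$ of its $p(\lambda)$-plexes through a copy of $x$ cover only $O(\lambda^4)$ of the $\Omega(\lambda^5)$ neighbours in the corresponding copy of $G_q$. Hence $d_\lambda=\Omega(\lambda^5)$. Theorem 2 with $L=C_0\lambda^4$ gives the matching upper bound.

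This example also shows that the exponents in Theorem 1 are sharp at a single vertex. With $\lambda=q$ and $s=q-1$, the vertex $x$ of $G_q$ satisfies
$$d(x)-s\,\omega_p(x)\sim\lambda^5,\qquad d(x)-s\,\bar d(G_x)\sim\lambda^4.$$
Yet any $s+1$ of the $p$-plexes through $x$ cover only a fraction $O(1/\lambda)$ of its neighbours.

### 6.3. The bound $K(t)\ge t^4/5$, and sharpness of Theorem 3

We use a version of de Caen's construction [3]. Let $t$ be large, and let $q$ be the power of $4$ with $t^2<q\le4t^2$. There are $q/2$ orthonormal bases of $\mathbb R^q$ such that vectors from different bases have inner product $\pm q^{-1/2}$ [4]. Call these $n=q^2/2$ vectors $b_x$, and choose their signs to maximize $|\sum_xb_x|$. Join distinct $x$ and $y$ when $\langle b_x,b_y\rangle\ge0$.

By maximality, $\sum_{y\ne x}\langle b_x,b_y\rangle\ge0$ for each $x$. So every degree is at least $(n-1)/2$.

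Let $\Gamma$ be the Gram matrix of the $b_x$, let $J$ be the all-ones matrix, and let $J'$ be the block diagonal matrix with one all-ones block for each basis. Then
$$A+(1+\sqrt q/2)I=\tfrac12\big(J+J'+\sqrt q\,\Gamma\big)\succeq0.\tag{19}$$
Thus $\lambda_{\min}\ge-t-1$.

We claim that every set $P$ with $2e(P)\ge0.9|P|^2$ has $|P|\le16q$. We may assume $|P|\ge4q$. Then (19) gives
$$\Big|\sum_{x\in P}b_x\Big|^2\ge\frac{|P|^2}{2\sqrt q}.$$
Let $z$ be the unit vector in the direction of this sum. By Cauchy–Schwarz, $\sum_{x\in P}\langle z,b_x\rangle^2\ge|P|/(2\sqrt q)$. The matrices $b_xb_x^T-I/q$ have norm at most $1$ and pairwise nonpositive inner products. Pairing their sum over $P$ with $zz^T$ gives
$$|P|\Big(\frac1{2\sqrt q}-\frac1q\Big)\le\sqrt{|P|},$$
which proves the claim.

In particular, every $(t^2+1)$-plex has at most $16q$ vertices. For large $t$, every vertex therefore satisfies
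$$d(x)-(t+1)\,\omega_{t^2+1}(x)\ge t^4/5.$$
No neighbourhood is covered by $t+1$ cliques, so the graph is not the intersection graph of a $(t+1)$-uniform hypergraph. Hence $K(t)\ge t^4/5$.

With $\lambda=t+1$, this graph has $d=\Theta(\lambda^4)$, while its sets of density at least $0.9$ have only $O(\lambda^2)$ vertices. So the threshold $\lambda^4$ in Theorem 3 has the right order.

The order $d/\lambda$ is also best possible. In $H(\lambda,q)$ any two vertices have at most $q$ common neighbours, so sets of density at least $0.9$ have $O(q)=O(d/\lambda)$ vertices.

## 7. An application to MaxCut

The *surplus* of a graph with $m$ edges is the size of its maximum cut minus $m/2$. Yip [12] proved that $K_r$-free graphs have surplus at least $m^{0.614-o(1)}$, and notes that the method can be optimized to give $0.616$.

**Corollary 9.** *Fix $r\ge3$. Every $K_r$-free graph with average degree $d$ and $m\ge1$ edges has $|\lambda_{\min}|=\Omega_r(d^{1/4})$ and surplus at least $m^{5/8-o(1)}$.*

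*Proof.* By Turán's theorem, the conclusion of Theorem 3 fails for $\gamma=1/r$. So $d<C_{1/r}\max(2,|\lambda_{\min}|)^4$. Since $|\lambda_{\min}|\ge1$, the first assertion follows. As $d\le n$, it gives $n|\lambda_{\min}|=\Omega_r(m^{5/8})$.

We now use a result of Janzer, Tomon and Yip, stated in [12, Section 1.2]: if $0<\alpha\le1$ and all $K_r$-free graphs satisfy $n|\lambda_{\min}|=\Omega_r(m^\alpha)$, then they all have surplus at least $m^{\alpha-o(1)}$. Take $\alpha=5/8$. ∎
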